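\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\qed{\hfill $\Box$}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\pr{\mathbb P}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cA{{\cal A}}
\def\Ga{\Gamma}
\def\g{\gamma}
\def\e{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\p{\partial}
\def\db{\bar\partial}
\def\noin{\noindent}
\def\vs{\bigskip}
\def\ms{\medskip}

\begin{document}

\title{Carath\'eodory hyperbolic coverings with a periodic Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noin Let $X$ be a smooth compact quotient of the unit ball in $\C^n$. We show that $X$ has a Galois covering whose points are separated by bounded holomorphic functions and whose group is infinite, simple and periodic. This group is not almost solvable and has no non-abelian free subgroup. The covering is obtained by killing high powers of elements of $\pi_1(X)$, one at a time. At each step a homotopy formula for $L^p$ forms allows us to cancel the periods along the new loops, so that bounded holomorphic functions survive with almost the same norm.
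\end{abstract}

\section*{Introduction}

Dethloff, Orevkov and Zaidenberg [DOZ] proposed a relation between bounded holomorphic functions on the coverings of an algebraic variety and free subgroups of its fundamental group. We use their terminology.

\vs

\noin {\bf 0.1. Definition.} A group is {\it big} if it has a free subgroup of rank two, {\it small} if it is almost solvable, and {\it periodic} if all its elements have finite order. A complex space is {\it Carath\'eodory hyperbolic} if its bounded holomorphic functions separate points.

\vs

The question of [DOZ, sect.~1] is whether a variety with an (almost) Carath\'eodory hyperbolic covering has a big fundamental group. In the classical examples, such as bounded symmetric domains and Teichm\"uller spaces, the Galois group of the covering is itself big. By a theorem of Lin [Lin], it is never almost nilpotent.

Curves are known to be exceptional. Lyons and Sullivan [LySu] found metabelian coverings of compact Riemann surfaces with non-constant bounded holomorphic functions, and Lin and Zaidenberg [LinZa] made them Carath\'eodory hyperbolic. Solvable examples of this kind always involve a curve. Indeed, by Delzant's theorem [De2], if a K\"ahler group has a solvable quotient which is not almost nilpotent, then a finite covering of the manifold maps onto a curve of genus at least $2$. One might therefore expect that on a rigid variety of higher dimension, such as a ball quotient, the Galois group of a Carath\'eodory hyperbolic covering must be big. We show that it need not even contain an element of infinite order.

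\vs

\noin {\bf 0.2. Theorem.} {\it Let $X=\Ga_0\backslash\B$, where $\B\subset\C^n$, $n\ge1$, is the unit ball and $\Ga_0\subset{\rm Aut}\,\B$ is a torsion free cocompact lattice. For every $\e>0$ there is a Galois covering $Y\to X$ such that

\noin a) its Galois group $G$ is infinite, simple and periodic;

\noin b) $Y$ is Carath\'eodory hyperbolic;

\noin c) the infinitesimal Carath\'eodory metric of $Y$ is at least $1-\e$ times its Kobayashi metric.}

\vs

The group $G$ is neither big nor small. It has no non-trivial finite quotient and hence, being finitely generated, no non-trivial finite dimensional linear representation. For the plane curves studied in [DOZ] we obtain

\vs

\noin {\bf 0.3. Corollary.} {\it Let $U$ be a connected algebraic variety. Suppose that a connected finite \'etale covering of $U$ has an injective morphism into a product of smooth compact ball quotients. Then $U$ has a Carath\'eodory hyperbolic Galois covering with a periodic group. This applies to $U=\pr^{2*}\setminus C^*$, where $C^*$ is the dual of an irreducible immersed plane curve $C$ of geometric genus at least $2$.}

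\vs

Theorem 0.2 does not settle the question of [DOZ] itself, since $\pi_1(X)=\Ga_0$ is big. It shows that in no dimension can a positive answer come from the action of the Galois group on the covering alone, even under the condition (c). We do not know whether, for $n\ge2$, one can choose $Y$ to be a bounded domain.

For a curve of genus $g$ it is easy to see why some bounded function should survive. The square integrable holomorphic $1$-forms on an infinite Galois covering have von Neumann dimension $g-1$. A relation giving an element the order $k$ imposes period conditions of dimension at most $1/k$ (cf.\ Osin's periodic groups with positive first $L^2$ Betti number [Os]). If $\sum1/k<g-1$, we get a non-constant holomorphic function with a finite Dirichlet integral, and then, classically, a bounded one. For $n\ge2$ this argument is not available, because such a function forces a fibration over a curve [Gr2, ABR]. We work instead in $L^p$ with $p>2n$. There is no dimension theory there, and we replace it by a homotopy formula which passes from one covering to the next.

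The paper is arranged as follows. Section 1 describes the geometry of the quotient of a hyperbolic group by a high power. In Section 2 we define a class of {\it good} coverings and show that it contains the ball. The main step is made in Section 3: a good covering stays good when a high power is killed, and its functions descend after a correction. Theorem 0.2 and Corollary 0.3 are deduced in Section 4.

\section{Killing a high power in a hyperbolic group}

\noin {\bf 1.1. Notation.} Put $\rho(z)=1-|z|^2$. We give $\B$, and all its quotients, the invariant metric $|v|^2/\rho+|\langle v,z\rangle|^2/\rho^2$. This is their Kobayashi metric. A {\it geodesic} is always a minimizing one.

In this section $Y\to X$ is a Galois covering with a non-elementary hyperbolic group $\Ga$, so that $Y$ is a Gromov hyperbolic space. We fix $o\in Y$, identify $\Ga$ with the orbit of $o$, and put $r={\rm diam}\,X$. Let $g\in\Ga$ have infinite order, let $g^\pm\in\p Y$ be its fixed points, and let $E$ be the maximal elementary subgroup containing $g$. There is $\tau>0$ such that $d(o,g^jo)-|j|\tau$ is bounded.

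Let $A_0$ be a $g$-invariant broken geodesic through the points $g^jo$. Orient each of the finitely many paths $eA_0$, $e\in E/\langle g\rangle$, from $g^-$ to $g^+$, and take their average. This real $1$-chain is $E$-invariant up to sign. Its translates under $\Ga$ will be called {\it lines}. They are indexed by $\Ga/E$, and each of them is given an orientation. The ends of a line $A$ are denoted by $A^\pm$. A geodesic {\it follows} a line along a subsegment which stays at bounded distance from it. Recall that two distinct lines stay within distance $s$ of each other only along a length bounded in terms of $s$.

Call $k\ge1$ {\it admissible} if $\langle g^k\rangle$ is normal in $E$. All multiples of a suitable integer are admissible. For such a $k$ let $N$ be the normal closure of $g^k$, and put
$$\bar\Ga=\Ga/N,\qquad \bar Y=N\backslash Y,\qquad L=k\tau .$$
The letter $C$ stands for constants independent of $k$. The next statement is a standard result of small cancellation theory over hyperbolic groups [Gr1; De1; Ol, sect.~4 and 6]. Its last part is Greendlinger's lemma.

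\vs

\noin {\bf 1.2. Theorem.} {\it For all large admissible $k$, the group $\bar\Ga$ is non-elementary hyperbolic and $N\cap E=\langle g^k\rangle$. For $x\in Y$ and $1\ne\nu\in N$, a geodesic $[x,\nu x]$ has a subsegment of length $0.9L$ lying within distance $C$ of a line.}

\vs

From now on $k$ is large and admissible. By 1.2, balls of radius $L/5$ in $\bar Y$ lift isometrically to $Y$. Each line covers a compact $1$-cycle in $\bar Y$, made of $k$ periods. We call these the {\it long cycles}. Their set $\Lambda$ is identified with $\bar\Ga/\bar E$, where $\bar E=E/\langle g^k\rangle$.

\vs

\noin {\bf 1.3. Lemma.} {\it Fix $s>0$. Let $A$ be a line, $\nu\in N$, and let $c$ be a lift to $Y$ of a geodesic of $\bar Y$. For large $k$ the following hold.

\noin a) Two points of $c$ lying within distance $s$ of $A$ are at most $L/2+C(s)$ apart.

\noin b) If $d(A,\nu A)\le L/4$, then $\nu A=A$.

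\noin c) If $c$ passes within distance $s$ of both $A$ and $\nu A$, then $\nu A=A$.}

\ms

\noin {\it Proof.} The stabilizer of $A$ in $N$ translates it by the multiples of $L$. So a long cycle has diameter at most $L/2+C$, which gives (a).

(b) Take $x\in A$ and $y\in\nu A$ with $d(x,y)\le L/4$. Multiplying $\nu$ on the right by an element of this stabilizer, we may assume that $d(y,\nu x)\le L/2+C$. Then $d(x,\nu x)<0.9L$, and so $\nu=1$.

(c) Take $x,y\in c$ near $A$ and $\nu A$ respectively. As before we may assume that $d(y,\nu x)\le L/2+C(s)$. Since $c$ projects to a geodesic, also $d(x,y)\le L/2+C(s)$. If $\nu\ne1$, then $[x,\nu x]$ follows a line $A'$ along a length $0.9L$. This subsegment comes within $0.1L+C(s)$ of $x$. It also runs for a length at least $0.3L$ along $[y,\nu x]$, which follows $\nu A$. Hence $A'=\nu A$, and (b) applies. \qed

\vs

The next lemma says that the groups $\bar\Ga$ have Yu's property A uniformly in $k$. The averaging device in its proof is the one used in [Oz].

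\vs

\noin {\bf 1.4. Lemma.} {\it Given $\e,s>0$, there is $D_0$ such that for all large $k$ there are probability measures $\mu_x$ on $\bar\Ga$, $x\in\bar\Ga$, with ${\rm supp}\,\mu_x\subset B(x,D_0)$ and $\|\mu_x-\mu_y\|_1\le\e$ whenever $d(x,y)\le s$.}

\ms

\noin {\it Proof.} We may assume that $s$ is an integer. Take an integer $\ell$ which is large compared with $r$, $s$ and the hyperbolicity constant of $Y$. By a diagonal argument it is enough to define $\mu_x$ for $x$ in an arbitrary finite set. Choose $b\in\bar Y$ at distance more than $100\ell$ from this set. Let $T(x,m)$ consist of those $z\in\bar\Ga$ which lie within distance $r$ of a geodesic from a point of $B(x,m)$ to $b$ and satisfy
$$|d(x,b)-d(z,b)-10\ell|\le m .$$
These sets are non-empty for $m\ge r$, and $T(x,m)\subset T(y,m+s)$ if $d(x,y)\le s$.

We claim that $|T(x,2\ell+s)|\le C\ell$, where $C$ does not depend on $\ell$. Lift $x$ to $\tilde x\in Y$, and lift the above geodesics so that they start in $B(\tilde x,3\ell)$. They end at various lifts of $b$. Say that two such lifts $b_1,b_2$ {\it diverge} if the Gromov product $(b_1|b_2)_{\tilde x}$ is less than $20\ell$. In this case, by 1.2, the geodesic $[b_1,b_2]$ follows a line along a length $0.9L$. By 1.3(a), neither $[\tilde x,b_1]$ nor $[\tilde x,b_2]$ follows it for more than $L/2+C(\ell)$. So both follow it for at least $0.3L$, in opposite directions, starting within distance $C(\ell)$ of $\tilde x$. If $b_1,b_2,b_3$ diverged pairwise, the lines of the pairs $(b_1,b_2)$ and $(b_1,b_3)$ would coincide. Then $[\tilde x,b_2]$ and $[\tilde x,b_3]$ would follow this line in the same direction, which is a contradiction.

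Thus there are at most two lifts $b_1,b_2$ such that none of the others diverges from both. The parts of our geodesics which contribute to $T(x,2\ell+s)$ lie at distances between $7\ell$ and $19\ell$ from $\tilde x$. Hence they lie within distance $C$ of the initial segments of length $20\ell$ of $[\tilde x,b_1]$ and $[\tilde x,b_2]$. The claim follows.

Let $\mu_x$ be the average over $\ell<m\le2\ell$ of the uniform probability measures on $T(x,m)$. For $d(x,y)\le s$ we get
$$\|\mu_x-\mu_y\|_1\le\frac2\ell\sum_{m=\ell+1}^{2\ell}\log\frac{|T(x,m+s)|}{|T(x,m-s)|}\le\frac{4s\log(C\ell)}{\ell},$$
which is less than $\e$ for large $\ell$. \qed

\vs

A long cycle passes close to other long cycles at all its points. Nevertheless, their interaction is weak in the following sense.

\vs

\noin {\bf 1.5. Lemma.} {\it Fix $s>0$ and $1<p<\infty$. For distinct cosets $\la,\la'\in\Lambda$ put
$$W_{\la\la'}=k^{-1}\,\#\{(x,x')\in\la\times\la'\ :\ d(x,x')\le s\},$$
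and put $W_{\la\la}=0$. Then the norm of $W$ on $\ell^p(\Lambda)$ tends to $0$ as $k\to\infty$.}

\ms

\noin {\it Proof.} The row and column sums of $W$ are bounded. So, by interpolation, we may take $p=2$. Let $B$ be the adjacency operator of the graph which joins two group elements if they are at distance at most $s$ and lie in distinct cosets. Put $(V_ju)(x)=j^{-1}\sum_{i=1}^ju(xg^i)$ and $T_j=V_j^*BV_j$. These operators are defined both on $\Ga$ and on $\bar\Ga$. Since $V_j$ fixes the functions which are constant on cosets, $\|W\|\le C\|T_j\|_{\ell^2(\bar\Ga)}$.

Consider first $\Ga$. In each coset choose a point nearest to $o$, its {\it top}. Of two adjacent elements, at least one lies within distance $C(s)$ of the top of its coset. Otherwise both lines would run for a long time along a geodesic to $o$. Let $Z$ be the set of elements lying that close to their tops. It meets each coset in a bounded number of points, so that $\|1_ZV_ju\|\le Cj^{-1/2}\|u\|$. Hence $\|T_j\|_{\ell^2(\Ga)}\le Cj^{-1/2}$.

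Now fix $j$. By 1.4 we can choose $\psi_z(x)=\mu_x(z)^{1/2}$ so that $\sum_z\psi_z(x)\psi_z(x')\ge1/2$ whenever $(T_j)_{xx'}\ne0$. For $u\ge0$ in $\ell^2(\bar\Ga)$ we get
$$\langle T_ju,u\rangle\le2\sum_z\langle T_j\psi_zu,\psi_zu\rangle .$$
For large $k$, by 1.3(b), each term on the right can be computed in $\Ga$. Since $\sum_z\psi_z^2=1$, we obtain $\limsup_k\|W\|\le Cj^{-1/2}$. As $j$ is arbitrary, the lemma follows. \qed

\section{Good coverings}

\noin {\bf 2.1. A complex of $L^p$ forms.} Fix $p=2n+2$, and let $1/p+1/q=1$. For a covering $Y\to X$ denote by $F^m$ the space of $L^p$ forms of degree $m$ on $Y$ whose $(0,m)$-component vanishes. The closed forms in $F^1$ are holomorphic.

We integrate a form $\si\in F^1$ over a path after the following smoothing. To find the new value at $y$, take a chart given by $\B\to Y$ with $0\mapsto y$, and average the coefficients of $\si$ over a small ball of fixed radius about $0$. This does not depend on the chart and does not change holomorphic forms. With this convention the integral over a path of unit length is bounded by a constant times the $L^p$ norm on a neighbourhood of the path.

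Suppose that the covering is Galois with a group $\Ga$. Let $\cL$ be a family of compact real $1$-cycles on $Y$ which is $\Ga$-invariant up to signs and consists of finitely many orbits. Consider the complex $C^\bullet(Y,\cL)$:
$$F^1\stackrel{D}{\longrightarrow}F^2\oplus\ell^p(\cL)\stackrel{D}{\longrightarrow}F^3\stackrel{D}{\longrightarrow}F^4\longrightarrow\cdots$$
Here $D\si=(d\si,(\int_\la\si)_{\la\in\cL})$ in degree $1$, $D(\eta,c)=d\eta$ in degree $2$, and $D=d$ afterwards. The operator $D$ is taken with its maximal domain, and so it is closed. A {\it homotopy} is a collection of bounded linear maps $h:C^m\to C^{m-1}$, $m\ge2$, which preserve the domains and satisfy
$$Dh+hD={\rm id}\quad\mbox{on the domain of $D$ in all degrees } m\ge2 .$$

Let $\cH(Y)$ be the space of holomorphic functions $f$ on $Y$ such that $e^{a\,d(o,\cdot)}df\in L^p$ for some $a>0$. It is $\Ga$-invariant. For such an $f$ we have $|df|\le Ce^{-a\,d(o,\cdot)}$. Hence $f$ is bounded, and if $\Ga$ is hyperbolic, it extends continuously to $Y\cup\p Y$.

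\vs

\noin {\bf 2.2. Definition.} A Galois covering $Y\to X$ with a non-elementary hyperbolic group is {\it good} if

\ms

\noin (H) the complex $C^\bullet(Y,\cL)$ has a homotopy for some family $\cL$ as above which spans $H_1(Y,\R)$;

\noin (S) the functions in $\cH(Y)$ separate the points of $Y\cup\p Y$ and give local coordinates at every point of $Y$.

\vs

\noin {\bf 2.3. Proposition.} {\it The universal covering $\B\to X$ is good.}

\ms

\noin {\it Proof.} At distance $s$ from the origin $\rho$ is of order $e^{-2s}$, we have $|dz_j|\le\rho^{1/2}$, and the volume grows like $e^{2ns}$. Since $p>2n$, the coordinate functions belong to $\cH(\B)$. This proves (S). To prove (H), with $\cL=\emptyset$, we combine two classical operators.

\ms

{\it The radial homotopy} (cf.\ [Pa]). Let $P$ be the operator of the Poincar\'e lemma for the contraction $z\mapsto tz$, so that $dP+Pd={\rm id}$ in positive degrees. The differential of this contraction at $z$ has norm at most $t(\rho(z)/\rho(tz))^{1/2}$. So, for a form $\eta$ of degree at least $2$,
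$$|P\eta|(z)\le C\int_0^1\Big(\frac{\rho(z)}{\rho(tz)}\Big)^{1/2}|\eta|(tz)\,\frac{t\,dt}{\rho(tz)} .$$
The volume form is $\rho^{-n-1}$ times the Euclidean one, and $p/2=n+1$. Hence, by Minkowski's inequality, the part of the integral where $|tz|\le1/2$ has $L^p$ norm at most $C\|\eta\|_p\int_0^1t^{1-2n/p}dt$. On each radius, parametrized by arc length, the remaining part is dominated by convolution with $e^{-s}1_{s>0}$. This is bounded on $L^p(e^{2ns}ds)$ because $p>2n$. Thus $P$ is bounded on $L^p$ in degrees at least $2$.

\ms

{\it The $\db$-homotopy.} On $\B\times\B$ let $\beta$ be the $(1,0)$-form in $\zeta$ given by the scalar product with the vector $\zeta-z$, taken in our metric at the point $\zeta$. Thus $\beta(\zeta-z)$ is the squared length of this vector. Put $Q=-\p\log\rho(\zeta)$. For a large integer $M$ consider the Berndtsson--Andersson kernel
$$K(\zeta,z)=\sum_{j=0}^{n-1}c_j\Big(\frac{\rho(\zeta)}{1-\langle z,\zeta\rangle}\Big)^{M+j}\,\frac{\beta\wedge(\db\beta)^{n-1-j}\wedge(\db Q)^j}{\beta(\zeta-z)^{\,n-j}} .$$
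It does not change if $\beta$ is replaced by $\rho(\zeta)^2\beta$, which is smooth up to the boundary. By [BeAn], for suitable constants $c_j$ and the usual signs, the corresponding integral operator satisfies
\begin{equation}\label{kop}
\alpha=\db K\alpha+K\db\alpha
\end{equation}
for all $(0,m)$-forms $\alpha$, $m\ge1$, which are smooth on the closed ball. There is no boundary term because the weight vanishes on the sphere, and no projection term because the weight is holomorphic in $z$.

We claim that $\p K$ is bounded on $L^p$. After a rotation, fix $\zeta_0=(t,0)$ with $t\ge0$, and put $\rho_0=\rho(\zeta_0)$. Introduce the affine coordinates
$$w_1=(z_1-t)/\rho_0,\qquad w'=z'/\sqrt{\rho_0},$$
and the same coordinates $\omega$ for $\zeta$. They are orthonormal at $\zeta_0$, and
$$(1-\langle z,\zeta\rangle)/\rho_0=1-t(w_1+\bar\omega_1)-\rho_0w_1\bar\omega_1-\langle w',\omega'\rangle .$$
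The kernel $K$ is built from the affine structure and this polynomial, whose coefficients are bounded. So, near the diagonal, $K$ is in these coordinates a pseudodifferential operator of order $-1$, with bounds independent of $\zeta_0$. The part of $\p K$ supported within a small fixed distance of the diagonal is therefore bounded on $L^p$.

Away from the diagonal take $\zeta=\zeta_0$ and put $R=|1-\langle z,\zeta_0\rangle|/\rho_0\ge1/2$. For $z\in\B$ we have
$$|w|\le CR,\qquad \rho(z)/\rho_0\le2R,\qquad |dw_j|_z\le C\,(R\rho(z)/\rho_0)^{1/2}.$$
The last bound follows from $|dz_j|_z^2=\rho(z)(1-|z_j|^2)$. The coefficients of $K$ and their $w$-derivatives are $O(R^{-M+C_n})$, where $C_n$ depends only on $n$. Each term of $\p_zK$ contains at least one $dw_j$. Hence
$$|\p_zK(\zeta,z)|\le C\,\frac{\rho(z)^{1/2}\rho(\zeta)^{M'-1/2}}{|1-\langle z,\zeta\rangle|^{M'}},$$
where $M'$ is as large as we wish. Recall the Forelli--Rudin estimate [Zh, Thm.~2.10]: the operator with the kernel $\rho(z)^a\rho(\zeta)^b|1-\langle z,\zeta\rangle|^{-n-1-a-b}$, taken with respect to the Euclidean volume $dv$, is bounded on $L^p(\rho^\kappa dv)$ if $-pa<\kappa+1<p(b+1)$. We apply it with $a=1/2$, $b=M'-n-3/2$ and $\kappa=-n-1$. The claim follows.

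\ms

Let $\pi$ be the projection onto the forms of type $(0,\ast)$. For $\eta\in F^m$, $m\ge2$, put
$$h\eta=P\eta-\pi P\eta-\p K\pi P\eta\ \in F^{m-1}.$$
This is a bounded operator. Suppose that $\eta$ is smooth with compact support, and let $\alpha=\pi P\eta$. Since $\pi\eta=0$, we have $\pi Pd\eta=-\db\alpha$. So, by (\ref{kop}),
$$dh\eta+hd\eta=\eta-d\alpha+\db\alpha+\p(\db K\alpha+K\db\alpha)=\eta .$$
The metric is complete, so these forms are dense in the domain of $d$ for the graph norm. Therefore $h$ is a homotopy. \qed

\section{Correction of periods}

In this section $Y\to X$ is a good covering, and we keep the notation of 1.1. Vectors in $\C^m$ are given the Euclidean norm.

\vs

\noin {\bf 3.1. Proposition.} {\it For all large admissible $k$ the covering $\bar Y\to X$ is good. Moreover, let $f\in\cH(Y)^m$, $\e>0$ and a compact set $Z\subset Y$ be given. Then for all large admissible $k$ there is $\bar f\in\cH(\bar Y)^m$ such that
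$$\sup|\bar f|\le\sup|f|+\e$$
and the pullback of $\bar f$ differs from $f$ by at most $\e$ on $Z$.}

\vs

Let $\cL$ be as in (H). The images of its cycles form a family $\bar\cL$ of {\it short cycles} in $\bar Y$. The group $\pi_1(\bar Y)$ is an extension of $N$ by $\pi_1(Y)$, so the short and the long cycles together span $H_1(\bar Y,\R)$. Until the end of 3.3, $D$ denotes the differential of $C^\bullet(\bar Y,\bar\cL)$. A function acts on this complex by multiplication; on $\ell^p(\bar\cL)$ we use its value at a chosen point of each cycle.

Besides the ordinary norms we use the {\it weighted} ones, with the weight $w=e^{d(o,\cdot)/k}$. This weight varies by a bounded factor on a long cycle, and by a factor $1+o(1)$ on a set of bounded diameter. Here and below $o(1)$ refers to $k\to\infty$. For this reason all the operator bounds in 3.2 and 3.3 hold for both norms, with the same proofs.

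We first transplant the homotopy from $Y$ to $\bar Y$. This way of patching operators is familiar from the theory of limit operators (cf.\ [SpWi]).

\vs

\noin {\bf 3.2. Lemma.} {\it For large $k$ the complex $C^\bullet(\bar Y,\bar\cL)$ has a homotopy $h_0$ with $\|h_0\|\le C$. For every $\delta>0$ there is $R$, independent of $k$, such that $h_0$ is within $\delta$ in norm of an operator $h_0^R$ which moves supports by at most $R$.}

\ms

\noin {\it Proof.} Let $s_0\ge1$ bound the diameters of the short cycles, and let $\e_0>0$. There are smooth functions $\ph_z\ge0$ on $\bar Y$, $z\in\bar\Ga$, whose supports have diameters bounded independently of $k$, such that
$$\sum_z\ph_z^p=1,\qquad \sum_z\ \sup_{B(y,2s_0)}|d\ph_z|^p\le\e_0^p\quad\mbox{for all } y\in\bar Y .$$
Indeed, take the unit vectors $\mu_x^{1/p}\in\ell^p(\bar\Ga)$ given by 1.4. They satisfy $\|\mu_x^{1/p}-\mu_y^{1/p}\|_p^p\le\|\mu_x-\mu_y\|_1$. Interpolate them by an invariant smooth partition of unity of bounded geometry, and normalize.

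For large $k$ a big neighbourhood of ${\rm supp}\,\ph_z$ lifts to $Y$ together with its short cycles. Through such a lift the homotopy $h$ of $Y$ defines an operator $\ph_z^{p-1}h_z\ph_z$ on our complex. Let $H$ be the sum of these operators over $z$. The map $u\mapsto(\ph_zu)_z$ is an isometry into an $\ell^p$-sum. By H\"older's inequality, the map $(v_z)\mapsto\sum\ph_z^{p-1}v_z$ has norm at most $1$. So $\|H\|\le C$. In degrees at least $2$ we have $DH+HD={\rm id}+T$, where
$$T=\sum_z\,[D,\ph_z^{p-1}]\,h_z\,\ph_z-\sum_z\,\ph_z^{p-1}\,h_z\,[D,\ph_z] .$$
The commutator $[D,\ph]$ is bounded locally by the supremum of $|d\ph|$. So the same argument gives $\|T\|\le C\e_0$, with $C$ independent of $\e_0$. Fix $\e_0$ so that $\|T\|\le1/2$.

The operator $T$ commutes with the closed operator $D$. Hence so does $({\rm id}+T)^{-1}$, and $h_0=H({\rm id}+T)^{-1}$ is a homotopy. Both $H$ and $T$ move supports by a bounded distance. Truncating the Neumann series, we obtain $h_0^R$. \qed

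\vs

For $\si\in F^1$ in the domain of $D$ put $\Pi\si=\si-h_0D\si$. Then $D\Pi\si=0$. In other words, $\Pi\si$ is a closed holomorphic form with zero periods on the short cycles. It remains to control the map of long periods
$${\rm Per}:F^1\to\ell^p(\Lambda),\qquad \si\mapsto\Big(\int_\la\si\Big)_{\la\in\Lambda}.$$
By H\"older's inequality, $\|{\rm Per}\|\le Ck^{1/q}$.

\vs

\noin {\bf 3.3. Forms with prescribed periods.} By (S), there is $f_0\in\cH(Y)$ with $f_0(g^+)-f_0(g^-)=1$. Let $a>0$ be an exponent for $f_0$ as in 2.1. Denote by $\chi_S$ a cut-off function with a bounded gradient which equals $1$ on $B(o,S)$ and $0$ outside $B(o,S+1)$. Put
$$\theta=\chi_S\,df_0,\qquad \e_S=Se^{-aS}.$$
Since $df_0$ is exact, $\|D\theta\|\le Ce^{-aS}$. The integral of $\theta$ over the line of $g$ is $1+O(\e_S)$. In what follows we indicate the dependence of constants on $S$, and $S$ is fixed before $k\to\infty$.

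We may regard $\theta$ as a form on $\bar Y$. For $\la\in\Lambda$ choose a representative $\g$ of this coset, orient $\la$ as the $\g$-translate of the cycle of $g$, and put
$$e_\la=\frac1k\sum_{j=1}^k(\g g^j)_*\theta .$$
By 1.3(b), $\int_\la e_\la=1+O(\e_S)$. At most $CS$ of the summands overlap at any point. So, in the ordinary norm,
\begin{equation}\label{De}
\|De_\la\|\le C\e_S\,k^{-1/q}.
\end{equation}
The supports of the forms $e_\la$ have multiplicity at most $C(S)$. Hence the operator $I:\ell^p(\Lambda)\to F^1$, $Ic=\sum c_\la e_\la$, satisfies
$$\|I\|+\|DI\|\le C(S)\,k^{-1/q}.$$

Consider the operator $M={\rm Per}\,\Pi\, I$ on $\ell^p(\Lambda)$, and let $M_0$ be the diagonal part of its matrix. By (\ref{De}), the entries of $M_0$ are $1+O(\e_S)$. We claim that
\begin{equation}\label{diag}
\|M-M_0\|=o(1).
\end{equation}
Indeed, replacing $h_0$ by $h_0^R$ changes $M$ and $M_0$ by at most $C(S)\delta$. The form $e_\la-h_0^RDe_\la$ is supported within a distance $C(S,R)$ of $\la$, and its $L^p$ norm on a unit ball is at most $C(S,R)/k$. So, after the replacement, the off-diagonal entries are bounded by $C(S,R)W_{\la\la'}$, where $W$ is as in 1.5 with a suitable $s$. By that lemma, $\limsup_k\|M-M_0\|\le C(S)\delta$ for every $\delta>0$. This proves (\ref{diag}).

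Thus $M$ is invertible if first $S$ and then $k$ are large. The bounded operator
$$J=\Pi\, I M^{-1}:\ \ell^p(\Lambda)\to F^1$$
satisfies $DJ=0$ and ${\rm Per}\,J={\rm id}$.

The complex $C^\bullet(\bar Y,\bar\cL\cup\Lambda)$ is obtained from $C^\bullet(\bar Y,\bar\cL)$ by adding $\ell^p(\Lambda)$ in degree $2$. In this degree put
$$\bar h(u,c)=h_0u+J(c-{\rm Per}\,h_0u),\qquad u\in C^2(\bar Y,\bar\cL),\ \ c\in\ell^p(\Lambda),$$
and put $\bar h=h_0$ in higher degrees. The differential of $\bar h(u,c)$ is $(Dh_0u,c)$. So $\bar h$ is a homotopy, and $\bar Y$ satisfies (H).

\vs

Next we transplant functions. Roughly speaking, a function $f$ is kept near $o$, and along a long cycle its values are made to run linearly from $f(A^+)$ back to $f(A^-)$.

Let $c$ be a lift to $Y$ of a geodesic segment of $\bar Y$, and let $A$ be the line with the oriented sequence of points $\g g^jo$. If $\g g^io$ and $\g g^jo$ are the points of this sequence nearest to the origin and to the end of $c$ respectively, put
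$$t_A(c)=(j-i)/k .$$
Up to a bounded error, $c$ follows $A$ along the length $|t_A(c)|L$. By 1.3(a), $|t_A(c)|\le1/2+o(1)$. Write $\Delta_Af=f(A^+)-f(A^-)$, and let $\cA_s$ be the finite set of lines which meet $B(o,s)$.

\vs

\noin {\bf 3.4. Lemma.} {\it Let $f\in\cH(Y)^m$ and $\e>0$. For large $k$ there is $\bar f\in\cH(\bar Y)^m$ with the following properties, in which $\bar f$ also denotes its pullback to $Y$.

\noin a) As $k\to\infty$, $\bar f\to f$ uniformly on compact subsets of $Y$.

\noin b) Let first $s$ and then $k$ be large. Let $c$ be a lift of a geodesic segment of $\bar Y$ which starts in $B(o,r)$ and ends at $y$. Let $A\in\cA_s$ be a line for which $|t_A(c)|$ is maximal. Then}
$$\big|\,\bar f(y)-f(y)+t_A(c)\,\Delta_Af\,\big|\le\e .$$

\noin {\it Proof.} We may argue componentwise. Decreasing $a$, assume that it is an exponent for $f$ too. Put $\si=\chi_{\sqrt k}\,df$ and regard it as a form on $\bar Y$. Then $\|\Pi\si-\si\|\le Ce^{-a\sqrt k}$. The closed holomorphic form
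$$\Pi\si-J\,{\rm Per}\,\Pi\si$$
has no periods and has a finite weighted norm. So it equals $d\bar f$ for a unique $\bar f\in\cH(\bar Y)$ with $\bar f(o)=f(o)$.

Let us compute the long periods. For a line $A$, H\"older's inequality bounds $|\int_A\si|$ by $Ce^{-a\,d(o,A)}$ times the $L^p$ norm of $e^{a\,d(o,\cdot)}df$ on the unit neighbourhood of $A$. These neighbourhoods have bounded multiplicity. For a fixed line, $\int_A\si\to\Delta_Af$. By 1.3(b), distinct lines meeting $B(o,2\sqrt k)$ cover distinct long cycles, and we identify them with these cycles. Hence, in the weighted norm,
\begin{equation}\label{per}
{\rm Per}\,\Pi\si=(\Delta_Af)_{A\in\cA_s}+O(e^{-as})+o(1).
\end{equation}
In particular, this vector is bounded. So $\|d\bar f-\si\|\le C(S)k^{-1/q}$, which proves (a).

To prove (b), denote by $\bar c$ the image of $c$ in $\bar Y$. It is a geodesic which starts near $o$. So integration over $\bar c$ has weighted norm at most
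$$C\Big(\sum_{j\ge0}e^{-qj/k}\Big)^{1/q}\le Ck^{1/q}.$$
Combining this with (a), (\ref{diag}) and (\ref{per}), we obtain, uniformly in $c$,
\begin{equation}\label{val}
\bar f(y)=f(y)-\sum_{A'\in\cA_s}\big(1+O(\e_S)\big)\,\Delta_{A'}f\int_{\bar c}\Pi e_{A'}\ +\ O\big(C(S)e^{-as}\big)+o(1).
\end{equation}

By 1.3(c), the geodesic $\bar c$ comes within a fixed distance of the long cycle of $A'\in\cA_s$ only where $c$ comes that close to $A'$ itself. Further, $c$ starts near $o$, and so it can follow at most one line of $\cA_s$ for more than a bounded length. Thus, for $A'\ne A$, it spends a bounded time in any fixed neighbourhood of $A'$. Replacing $h_0$ by $h_0^R$ as in 3.3, we get
$$\Big|\int_{\bar c}\Pi e_{A'}\Big|\le C(S)\delta+C(S,R,s)/k .$$
As $\delta$ is arbitrary, all the terms of (\ref{val}) with $A'\ne A$ are $o(1)$.

For the line $A$, inequality (\ref{De}) gives $\int_{\bar c}h_0De_A=O(\e_S)$. Now consider the $k$ translates of $\theta$ which make up $e_A$. With a number of exceptions bounded independently of $k$, they are of two kinds. Those of the first kind have supports missed by $\bar c$. Those of the second kind, of which there are $|t_A(c)|k+O(1)$, are crossed by $\bar c$ from end to end along the line. Each of the latter has the integral $\pm1+O(\e_S)$, with the sign of $t_A(c)$. Therefore
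$$\int_{\bar c}\Pi e_A=t_A(c)+O(\e_S)+o(1).$$
So the error in (b) is at most $C\e_S\sup|f|+C(S)e^{-as}+o(1)$. It remains to choose $S$, then $s$, and then $k$. \qed

\vs

\noin {\bf 3.5.} {\it End of the proof of Proposition 3.1.} Take $\bar f$ as in 3.4. Every point of $\bar Y$ is the image of the end $y$ of a lifted geodesic $c$ which starts at $o$. Let $A$ be as in 3.4(b), and put $t=t_A(c)$. If $|t|\le\e$, then
$$|\bar f(y)|\le(1+2\e)\sup|f|+\e .$$
Suppose that $t>\e$; the case $t<-\e$ is symmetric. Then $c$ follows $A$ towards $A^+$ along a length tending to infinity, and so $f(y)=f(A^+)+o(1)$. Hence $\bar f(y)$ is within $\e+o(1)$ of the convex combination $(1-t)f(A^+)+tf(A^-)$. After a change of $\e$, this and 3.4(a) prove the second assertion of 3.1.

It remains to verify (S) for $\bar Y$. Consider the geodesics in $Y$, finite or not, which have a point in $B(o,r)$ at distance at least $1$ from both ends. The pairs of their ends stay away from the diagonal of the compact space $(Y\cup\p Y)^2$. So, by (S) for $Y$, there are $f\in\cH(Y)^m$ and $0<\kappa<1$ with the following properties: $\sup|f|\le1$; the map $f$ is an embedding on $B(o,r+3)$; and $|f(x)-f(y)|\ge\kappa$ for all these pairs $(x,y)$.

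Apply 3.4 with $\e=\kappa/20$. We show that the $\bar\Ga$-translates of $\bar f$ satisfy (S). By 3.4(a), for large $k$ they give local coordinates and separate points at distance at most $2$. Any other two points of $\bar Y\cup\p\bar Y$ are the ends of a geodesic of length greater than $2$. Lift it to a geodesic $c$ in $Y$ with ends $x,y$. We may translate $c$ so that any chosen point of it lies in $B(o,r)$, and then apply 3.4(b) to the two halves into which this point cuts $c$. For an infinite half we pass to the limit. There are two cases.

Suppose first that $|t_A(c')|\le\e$ for all lines $A$ and all subsegments $c'$ of $c$. Cut $c$ at any point at distance at least $1$ from its ends. Then
$$|\bar f(y)-\bar f(x)|\ge|f(y)-f(x)|-6\e>0 .$$

Otherwise $c$ follows some line $A$, say towards $A^+$, along a length at least $\e L/2$. Cut $c$ in the middle of this subsegment. For large $k$ the line in 3.4(b) is then $A$ for both halves. Moreover, $f(y)-f(x)=\Delta_Af+o(1)$. The two values $t_y>0>t_x$ of $t_A$ satisfy $t_y-t_x\le1/2+o(1)$, by 1.3(a). Hence
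$$|\bar f(y)-\bar f(x)|\ge(1-t_y+t_x)\,|f(y)-f(x)|-2\e-o(1)\ge\kappa/2-2\e-o(1)>0 .$$
All these estimates are uniform in $c$. Thus $\bar Y$ is good. \qed

\section{Proof of Theorem 0.2}

To make the limit group simple we use the following known fact (see [Ol, sect.~3; AMS, sect.~5]).

\vs

\noin {\bf 4.1. Lemma.} {\it Let $\Ga$ be a non-elementary hyperbolic group without non-trivial finite normal subgroups. Then every coset of a non-trivial normal subgroup of $\Ga$ contains an element $u$ of infinite order whose maximal elementary subgroup is $\langle u\rangle$.}

\vs

Every exponent is admissible for such an element. The lemma applies to the group of a good covering $Y$. Indeed, an element $\g$ of a finite normal subgroup acts trivially on $\p Y$. For $f\in\cH(Y)$ the function $f\circ\g-f$ then vanishes on $\p Y$, and hence everywhere by the maximum principle. So $\g=1$ by (S).

\vs

\noin {\bf 4.2.} {\it Proof of Theorem 0.2.} We construct a tower of good coverings of $X$,
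$$\B=Y_0\to Y_1\to Y_2\to\cdots,\qquad Y_j=N_j\backslash\B ,$$
with groups $\Ga_j=\Ga_0/N_j$. The first one is good by 2.3. Each step is either the identity or an application of 3.1. Put $N_\infty=\bigcup N_j$, $Y=N_\infty\backslash\B$ and $G=\Ga_0/N_\infty$.

List the elements of $\Ga_0$ and the ordered pairs of its elements in one sequence, and treat them in turn. For an element $g$, if it has infinite order in the current group, we kill a high admissible power of it. For a pair $(a,b)$ we make two steps. At each of them, if $b$ is non-trivial in the current group, we choose $u$ as in 4.1, congruent to $a$ modulo the normal closure of $b$. We then kill $u^k$, using two different large primes $k$ at the two steps.

The group $G$ is periodic by construction. If $b\ne1$ in $G$, then in the quotient of $G$ by the normal closure of $b$ the order of every element divides two different primes. So this quotient is trivial.

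The exponents are chosen so large as to preserve the following maps, which we regard as maps on $\B$. Let $Z_j\subset\B$ be the closed ball of radius $r+j+1$ about the origin. Put $f_0(z)=z$. For $j\ge1$, condition (S) and compactness give $f_j\in\cH(Y_j)^{m_j}$ such that
$$|f_j(x)-f_j(y)|\ge1\quad\mbox{whenever } x,y\in Z_j\ \mbox{ and }\ d_{Y_j}(x,y)\ge1/j .$$
Fix $0<\delta<1/3$. At the step from $Y_i$ to $Y_{i+1}$, apply 3.1 to the current versions of $f_0,\dots,f_i$, with the image of $Z_i$ as the compact set and with the error $2^{-i-1}\delta$. The successive versions of $f_j$ converge to a holomorphic map $F_j$ on $\B$. It is $N_\infty$-invariant, and
$$\sup|F_j|\le\sup|f_j|+\delta,\qquad |F_j-f_j|\le\delta\ \mbox{ on } Z_j .$$

Let $x,y\in\B$ have distinct images in $Y$. For large $j$ they lie in $Z_j$, and $d_{Y_j}(x,y)\ge d_Y(x,y)\ge1/j$. So $F_j$ separates them, which proves (b). In particular, $Y$ is not compact and $G$ is infinite. This completes the proof of (a).

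Finally, $F_0/(1+\delta)$ maps $Y$ into $\B$. For small $\delta$ it is $C^1$-close to the identity on the closed ball of radius $r$ about the origin. The $G$-translates of the image of this ball cover $Y$, and the Carath\'eodory metric of $\B$ equals its Kobayashi metric. This proves (c). \qed

\vs

\noin {\bf 4.3.} {\it Proof of Corollary 0.3.} Let $U'\to U$ be the given finite covering, and let $U'\to X_1\times\dots\times X_l$ be injective. Pull back the product of the coverings given by Theorem 0.2, and let $V'$ be a connected component of the result. It is Carath\'eodory hyperbolic, and it is Galois over $U'$ with a periodic group.

The subgroup $\pi_1(V')$ has finitely many conjugates in $\pi_1(U)$. Let $V\to U$ be the Galois covering which corresponds to their intersection. Then $V$ is a component of a finite fibre power of $V'$ over $U$, and so it is Carath\'eodory hyperbolic. A subgroup of finite index in its Galois group embeds into a finite product of periodic groups. So this Galois group is periodic.

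Now let $C$ be an irreducible immersed plane curve of degree $d$ and genus at least $2$. A line which does not belong to $C^*$ cuts $d$ distinct points out of the normalization $C_{\rm norm}$, and these points determine the line. Their orderings form a finite \'etale covering of $\pr^{2*}\setminus C^*$, which injects into $(C_{\rm norm})^d$. Since $C_{\rm norm}$ is a compact quotient of the disc, the first part applies. \qed

\vs

\begin{center} {\LARGE References} \end{center}

{\footnotesize

\noin [ABR] D. Arapura, P. Bressler, M. Ramachandran. {\sl On the fundamental group of a compact K\"ahler manifold}, Duke Math. J. 68 (1992), 477--488

\noin [AMS] Y. Antol\'{\i}n, A. Minasyan, A. Sisto. {\sl Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. 10 (2016), 1149--1210

\noin [BeAn] B. Berndtsson, M. Andersson. {\sl Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), no.~3, 91--110

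\noin [De1] T. Delzant. {\sl Sous-groupes distingu\'es et quotients des groupes hyperboliques}, Duke Math. J. 83 (1996), 661--682

\noin [De2] T. Delzant. {\sl L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann. 348 (2010), 119--125

\noin [DOZ] G. Dethloff, S. Orevkov, M. Zaidenberg. {\sl Plane curves with a big fundamental group of the complement}, E-print alg-geom/9607006

\noin [Gr1] M. Gromov. {\sl Hyperbolic groups}, In: Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263

\noin [Gr2] M. Gromov. {\sl Sur le groupe fondamental d'une vari\'et\'e k\"ahl\'erienne}, C. R. Acad. Sci. Paris 308 (1989), 67--70

\noin [Lin] V. Ya. Lin. {\sl Liouville coverings of complex spaces, and amenable groups}, Math. USSR Sbornik 60 (1988), 197--216

\noin [LinZa] V. Ya. Lin, M. Zaidenberg. {\sl Liouville and Carath\'eodory coverings in Riemannian and complex geometry}, E-print alg-geom/9611020

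\noin [LySu] T. Lyons, D. Sullivan. {\sl Function theory, random paths and covering spaces}, J. Diff. Geom. 19 (1984), 299--323

\noin [Ol] A. Yu. Ol'shanskii. {\sl On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409

\noin [Os] D. Osin. {\sl $L^2$-Betti numbers and non-unitarizable groups without free subgroups}, Int. Math. Res. Not. 2009, 4220--4231

\noin [Oz] N. Ozawa. {\sl Boundary amenability of relatively hyperbolic groups}, Topology Appl. 153 (2006), 2624--2630

\noin [Pa] P. Pansu. {\sl Cohomologie $L^p$ et pincement}, Comment. Math. Helv. 83 (2008), 327--357

\noin [SpWi] J. \v{S}pakula, R. Willett. {\sl A metric approach to limit operators}, Trans. Amer. Math. Soc. 369 (2017), 263--308

\noin [Zh] K. Zhu. {\sl Spaces of holomorphic functions in the unit ball}, Graduate Texts in Math. 226, Springer, 2005

}

\end{document}
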